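\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{reduction}{Reduction rule}

\newcommand{\Oh}{{\cal O}}
\newcommand{\odd}{\operatorname{odd}}

\title{{\sc Maximum Matching} on a pruned modular decomposition:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the following result of Ducoffe and Popa.
If every prime quotient in the modular decomposition of a graph can be reduced to at most $k$ vertices by deleting isolated, pendant, universal, anti-pendant and twin vertices, then a maximum matching can be computed in $\Oh(k^4 n+m\log n)$-time.
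The original proof rests on two long case analyses of augmenting paths.
We give a short proof that needs neither of them.
Anti-pendant modules are handled by one application of the Tutte--Berge formula, which leaves a $b$-matching problem of constant size.
Pendant modules are removed one vertex or one edge at a time, by an exchange argument.
The algorithm is deterministic, and its running time improves to $\Oh(k^2\log k\cdot n+m\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

{\em How hard is it to update a maximum matching when a module is added to the graph?}
Ducoffe and Popa~\cite{DP18} answered this question when the new module is a twin of another one, is adjacent to at most one other module ({\em pendant}), or is nonadjacent to at most one ({\em anti-pendant}).
They deduced that {\sc Maximum Matching} can be solved in $\Oh(k^4n+m\log n)$-time on graphs with $n$ vertices and $m$ edges whose prime quotients can all be pruned down to $k$ vertices.
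Most of their proof is devoted to the pendant and anti-pendant cases.
The purpose of this note is to show that both cases have short solutions.

\subsection{Related work}

The classical bound for {\sc Maximum Matching} is $\Oh(m\sqrt n)$~\cite{MV80}.
Two recent preprints give randomized algorithms running in time $n^{2+o(1)}$~\cite{LLZ26} and $(n+m)^{1+o(1)}$~\cite{OAI26}.
These do not give a deterministic $\Oh(n+m\log n)$ bound for fixed $k$.
Reduction rules for matchings go back to Karp and Sipser~\cite{KS81}, who treated the vertices of degree at most two.

\paragraph{\sc Modular Decomposition.}
When all prime quotients have order at most $k$, Coudert, Ducoffe and Popa~\cite{CDP18} obtained time $\Oh(k^4n+m)$.
Kratsch and Nelles~\cite{KN18} improved this to $\Oh(k^2\log k\cdot n+m)$ through a reduction to $b$-matching.
There are also almost linear-time algorithms for bounded split-width~\cite{DP18b} and, given a suitable expression, for bounded clique-width~\cite{Duc21}.
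The latter uses the Tutte--Berge formula in order to compute the size of a maximum matching.

For pruned decompositions, the only proof we know is that of~\cite{DP18}; we refer to its arXiv version.
There, an anti-pendant module is put back by seven successive passes of swaps and short augmentations, and optimality is established by examining the possible shapes of a shortest augmenting path.
The rule for pendant modules is justified by a second analysis of this kind.

\subsection{Our contributions}

We prove the theorem of Ducoffe and Popa with the better bound $\Oh(k^2\log k\cdot n+m\log n)$ (Theorem~\ref{thm:main}).
The main new ingredient is Lemma~\ref{lem:sparsify}: once a maximum matching of $G-A$ is known, every other edge between two common neighbours of $A$ can be forgotten.
If $A$ is an anti-pendant module, then what remains of $G$ is described by four vertex classes and one matching.
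On such a graph, {\sc Maximum Matching} is a $b$-matching problem of constant size.
The same reduction to $b$-matching also takes care of the twins and of the pruned quotients.
For a pendant module, we observe that it suffices to remove a single vertex or a single edge, which takes a few lines to justify.

From~\cite{DP18} we keep the overall plan of following a pruning sequence and charging the work to the edges between modules, as well as the two operations on pendant modules (greedy matching and virtual edges).
We use none of its statements.
The results that we take for granted are the linear-time modular decomposition, the Tutte--Berge formula and a standard $b$-matching algorithm.

\bigskip
Section~\ref{sec:prelim} collects these tools and two elementary lemmas.
Pruning sequences are computed in Section~\ref{sec:pruned}.
The three reduction rules and the main theorem are in Section~\ref{sec:rules}.
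We end with an application (Section~\ref{sec:applications}) and some questions (Section~\ref{sec:open}).

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and they are given by adjacency lists unless we say otherwise.
Algorithms are deterministic and run on a RAM with $\Oh(\log n)$-bit words.
Two disjoint vertex sets are {\em complete} to each other if all the edges between them are present.

\subsection*{Modular decomposition}

A set $M$ of vertices is a {\em module} if all its members have the same neighbours outside $M$.
A graph is {\em prime} if its only modules are the empty set, the singletons and the whole vertex set.
The {\em modular decomposition} of $G$ is a rooted tree whose nodes are modules of $G$.
The root is $V(G)$, the leaves are the singletons, and every internal node is partitioned by its children, of which there are at least two.
The {\em quotient} at an internal node has one vertex per child, two vertices being adjacent when the corresponding children are complete to each other.
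Each quotient is edgeless, complete, or prime and connected~\cite{Gal67}, and the orders of the quotients sum to at most $2n$.
The tree and its quotients can be computed in $\Oh(n+m)$-time~\cite{TCHP08}.

\subsection*{Maximum Matching}

We write $\mu(G)$ for the size of a maximum matching of $G$, and $\odd(G)$ for the number of components of odd order.

\begin{theorem}[Tutte--Berge formula~\cite{Ber58}]\label{thm:tb}
For every graph $G=(V,E)$,
\[ 2\mu(G)=\min_{S\subseteq V}\big(|V|+|S|-\odd(G-S)\big). \]
\end{theorem}

Given nonnegative integers $b_v$, a {\em $b$-matching} is a multiset of edges that covers each vertex $v$ at most $b_v$ times.

\begin{theorem}[Gabow~\cite{Gab18}]\label{thm:gabow}
A $b$-matching of maximum size in a graph with $s\ge2$ vertices can be computed, as a vector of multiplicities, in $\Oh(s^3\log s)$-time.
\end{theorem}

The first lemma is the usual exchange argument for modules~\cite{CDP18,KN18}.

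\begin{lemma}\label{lem:exchange}
Let $M$ be a module of $G$, and let $G'$ be obtained by substituting for $G[M]$ a graph $H$ of the same order.
Let $F$ be a matching of $G$ with $j$ edges inside $M$ and $r$ edges leaving $M$.
Choose any $j$ disjoint edges of $H$ and any $r$ further vertices of $H$.
Then $G'$ has a matching of size $|F|$ that contains the chosen edges, covers the chosen vertices, and covers nothing else in $H$.

In particular, if $\mu(H)\ge\mu(G[M])$ then $\mu(G')\ge\mu(G)$.
\end{lemma}

\begin{proof}
Replace the $j$ inner edges of $F$ by the chosen ones, and move the ends in $M$ of the $r$ leaving edges to the chosen vertices.
For the last assertion, a choice exists because $j\le\mu(G[M])\le\mu(H)$ and $2j+r\le|M|$.
\end{proof}

The second lemma extends the reduction of Kratsch and Nelles~\cite{KN18} by allowing a matching that runs between different classes.

\begin{lemma}\label{lem:classes}
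Let $G$ be described by a partition of $V(G)$ into classes, a graph $T$ on the classes and a matching $F$, so that $E(G)$ consists of $F$ and of all the edges between adjacent classes.
The {\em type} of an edge of $F$ is the unordered pair of (possibly equal) classes containing its ends.
If there are at most $s$ classes and at most $s$ types, $s\ge2$, then a maximum matching of $G$ can be computed in $\Oh(|V(G)|+s^3\log s)$-time.
\end{lemma}

\begin{proof}
For each type, split off two new classes $Y,Y'$, each from a single old class, such that the edges of this type form a perfect matching between $Y$ and $Y'$.
There are now at most $3s$ classes.
Make two of them adjacent if they form such a pair $Y,Y'$ or come from adjacent classes of $T$, and set $b_Z=|Z|$ for every class $Z$.
Every matching of $G$ projects to a $b$-matching of the same size.

Conversely, let $x$ be a maximum $b$-matching, computed by Theorem~\ref{thm:gabow}.
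For each pair $Y,Y'$, first take $x_{YY'}\le|Y|$ edges of $F$ between $Y$ and $Y'$.
Every other edge of $x$ joins two classes that are complete to each other, so it can be realized by any two unused vertices of these classes.
The bounds $b_Z$ ensure that we never run out of vertices.
\end{proof}

As in~\cite{CDP18,DP18}, we work with an intermediate problem.

\begin{center}
\fbox{\begin{minipage}{.95\linewidth}
\begin{problem}[{\sc Module Matching}]\
\begin{description}
\item[Input:] An instance $I$, made of a graph $Q$ and of disjoint graphs $H_v$, $v\in V(Q)$, of maximum degree at most one. The sets $M_v=V(H_v)$ may be empty.
\item[Output:] A maximum matching of the graph $G_I$, obtained from the union of the $H_v$ by making $M_u$ complete to $M_v$ for every edge $uv$ of $Q$.
\end{description}
\end{problem}
\end{minipage}}
\end{center}

We put $n_v=|M_v|$ and measure an instance by its {\em size}
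\[ \|I\|=|V(Q)|+|E(Q)|+\sum_{v\in V(Q)}n_v+\sum_{uv\in E(Q)}n_un_v . \]
Lemma~\ref{lem:classes} applies to any instance, with the sets $M_v$ as classes, $F=\bigcup_v E(H_v)$ and $s=\max\{2,|V(Q)|\}$.

\paragraph{Data structures.}
Each $H_v$ is stored as a list of edges, a list of isolated vertices and the number $n_v$.
The graph $G_I$ is never built.
Solutions are stored in an array that gives the mate of every vertex.

\section{A pruned modular decomposition}\label{sec:pruned}

\begin{definition}
A vertex $v$ is a {\em one-vertex extension} if it has at most one neighbour ({\em isolated} or {\em pendant}), if it is nonadjacent to at most one other vertex ({\em universal} or {\em anti-pendant}), or if it has a {\em twin}, that is, a vertex $u\ne v$ with $N(u)=N(v)$ or $N[u]=N[v]$.
A {\em pruning sequence} deletes one-vertex extensions of the current graph, one at a time, until there is none or a single vertex remains.
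The graph that is left is a {\em pruned subgraph}.
\end{definition}

\begin{lemma}\label{lem:order}
All the pruned subgraphs of a graph have the same order.
\end{lemma}

\begin{proof}
Let $P$ be a pruned subgraph with at least two vertices, so that $P$ has no one-vertex extension.
It suffices to show that every pruning sequence preserves the existence of an induced copy of $P$.
If the next deleted vertex lies in the copy, then it is a one-vertex extension of the current graph but not of the copy.
So it has a twin outside the copy, and this twin can take its place.
\end{proof}

The next proof uses the trie method of Lanlignel, Raynaud and Thierry~\cite{LRT00}, which we spell out for completeness.

\begin{proposition}\label{prop:sequence}
For a graph $Q$ with $p\ge2$ vertices and $q$ edges, a pruning sequence can be computed in $\Oh((p+q)\log p)$-time, together with the twin, unique neighbour or unique non-neighbour of each deleted vertex, where applicable.
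\end{proposition}

\begin{proof}
Keeping the vertices in buckets by degree handles all cases except twins, in time $\Oh(1+\deg v)$ per deleted vertex $v$.

For twins, name every vertex by a block of $\ell=\lceil\log_2p\rceil$ bits.
Write each set $N(w)$ and $N[w]$ as a word, by concatenating the names of its elements in increasing order.
Insert these words in a binary trie, where each node lists the words that end there.
The trie has $\Oh((p+q)\ell)$ nodes.
Since $N(w)\ne N[w']$ for all $w,w'$, two vertices are twins exactly when some list holds a word of each.
We queue a node whenever its list grows to two or more words, and we discard outdated entries when we meet them.

To delete $v$, first unlink its own two words.
Then take each surviving node $z$ at which a block naming $v$ ends; at most $1+\deg_Q(v)$ such nodes are recorded when the trie is built.
Detach the subtrie rooted at $z$, and merge $z$ into its former ancestor $\ell$ levels up.
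Merging one node into another means appending its list and, for each of its children, either merging it recursively into the corresponding child of the other node or attaching it if there is none.
This erases $v$ from all the words.
Finding the ancestors takes $\Oh((p+q)\ell)$-time in total.
So do the merges, since each one takes constant time and destroys a node, and no node is created.
\end{proof}

\section{Reduction rules}\label{sec:rules}

Throughout Sections~\ref{sec:simple}--\ref{sec:pendant}, $I$ is an instance of {\sc Module Matching} with $|V(Q)|\ge2$, we write $G=G_I$, and $v$ is a one-vertex extension of $Q$.
Each rule builds an instance $I^*$ on $Q-v$ and turns a solution of $I^*$ into a solution of $I$.
We show that this takes $\Oh(\|I\|-\|I^*\|)$-time, not counting the solution of $I^*$.
Deleting $v$ from $Q$ takes $\Oh(1+\deg v)$-time, which is paid for by the first two terms of $\|I\|$.
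If $M_v$ is empty there is nothing else to do, so we assume $n_v\ge1$.

\subsection{Simple cases}\label{sec:simple}

\begin{reduction}\label{rule:twin}
Let $u$ be a twin of $v$.
Compute a maximum matching $F$ of $G[M_u\cup M_v]$, replace $H_u$ by $(M_u\cup M_v,F)$, and delete $v$.
\end{reduction}

The set $M_u\cup M_v$ is a module of $G$.
By Lemma~\ref{lem:exchange}, the spanning subgraph $G_{I^*}$ of $G$ satisfies $\mu(G_{I^*})=\mu(G)$.
Hence a solution of $I^*$ is a solution of $I$.

\paragraph{Complexity analysis.}
If there is no edge between $M_u$ and $M_v$, we concatenate the lists in constant time.
Otherwise Lemma~\ref{lem:classes} gives $F$ in time $\Oh(n_u+n_v)=\Oh(n_un_v)$, and the size drops by at least $n_un_v$.

\subsection{Anti-pendant}\label{sec:anti}

The following lemma is the heart of the proof.
It is close in spirit to the closure operations studied for matchings by Plummer and Saito~\cite{PS00}.

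\begin{lemma}\label{lem:sparsify}
Let $A$ and $R$ be complete to each other in a graph $G=(V,E)$, and let $F^*$ be a maximum matching of $G-A$.
Let $G'$ be obtained from $G$ by deleting the edges of $G[R]$ that are not in $F^*$.
Then $\mu(G')=\mu(G)$.
\end{lemma}

\begin{proof}
Clearly $\mu(G')\le\mu(G)$.
By Theorem~\ref{thm:tb}, there is a set $S$ with $2\mu(G')=|V|+|S|-\odd(G'-S)$.

Suppose that some $a\in A$ is not in $S$.
If a deleted edge has both its ends outside $S$, then these ends are still connected in $G'-S$, through $a$.
So $G-S$ and $G'-S$ have the same components, and Theorem~\ref{thm:tb} gives $\mu(G)\le\mu(G')$.

Otherwise $A\subseteq S$.
Theorem~\ref{thm:tb}, applied to $G'-A$ and the set $S\setminus A$, gives $\mu(G'-A)\le\mu(G')-|A|$.
Since $F^*$ is a matching of $G'-A$,
\[ \mu(G)\le|F^*|+|A|\le\mu(G'-A)+|A|\le\mu(G'). \qedhere \]
\end{proof}

Let $v$ be anti-pendant, with non-neighbour $u$.
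The case of a universal vertex is included by reading $H_u$ as the empty graph.
The set $R=V(G)\setminus(M_u\cup M_v)$ is complete to $M_v$.
Let $N\subseteq R$ be the union of the sets $M_w$ over the neighbours $w$ of $u$ in $Q$.

\begin{reduction}\label{rule:anti}\
\begin{enumerate}
\item While $n_u\ge|R|+2$: if $H_u$ has an edge, add one such edge to the output and delete its ends; otherwise delete a vertex of $M_u$. From now on, $G$ denotes the graph that remains.
\item Delete $v$ and solve the resulting instance $I^*$. This gives a maximum matching $F^*$ of $G-M_v$.
\item Let $G'$ be obtained from $G$ by deleting the edges of $G[R]$ that are not in $F^*$. Add a maximum matching of $G'$ to the output.
\end{enumerate}
\end{reduction}

Step~1 is only needed for the running time.
To justify one iteration, take a maximum matching with $j$ edges inside $M_u$ and $r\le|R|\le n_u-2$ edges leaving it, and rearrange it by Lemma~\ref{lem:exchange} with $H=H_u$.
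If $H_u$ is edgeless, we can leave the deleted vertex exposed.
If the iteration selects an edge $e$, then $j\ge1$, since otherwise we could leave both ends of $e$ exposed and then add $e$.
So we can include $e$ among the $j$ inner edges.
Steps~2 and~3 are correct by Lemma~\ref{lem:sparsify} with $A=M_v$.

\paragraph{Complexity analysis.}
Listing $R$ and $N$ takes $\Oh(1+\deg v+|R|)$-time.
Each iteration of Step~1 takes constant time and lowers the size.
After this step, $G$ has $\Oh(n_v+|R|)$ vertices, so we can afford to save a copy of $H_u$ for Step~3.
Now consider the four classes
\[ M_v,\qquad M_u,\qquad N,\qquad R\setminus N . \]
The edges of $G'$ are those between $M_v$ and $R$, those between $M_u$ and $N$, and those of the matching $E(H_v)\cup E(H_u)\cup(F^*\cap E(G[R]))$, which has at most five types.
By Lemma~\ref{lem:classes}, Step~3 takes $\Oh(n_v+|R|)$-time.
Finally, the deletion of $v$ lowers the size by at least $1+\deg v+n_v+n_v|R|$.

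\subsection{Pendant}\label{sec:pendant}

Let $v$ be pendant, with neighbour $u$.
The case of an isolated vertex is included by reading $H_u$ as the empty graph.

\begin{reduction}\label{rule:pendant}
Remove the components of $H_v$ one at a time as follows, and then delete $v$.
\begin{itemize}
\item[(a)] {\em The component is a vertex $a$.}
If $M_u$ is empty, delete $a$.
Otherwise pick $w\in M_u$, isolated in $H_u$ if possible, and delete $a$ and $w$.
Add $aw$ to the solution of the new instance.
\item[(b)] {\em The component is an edge $aa'$.}
Delete $a$ and $a'$.
If $H_u$ has two isolated vertices $w,w'$, add a {\em virtual edge} $ww'$ to $H_u$.
If the solution of the new instance uses this virtual edge, replace it by $aw$ and $a'w'$; in all other cases, add $aa'$.
\end{itemize}
\end{reduction}

Each step leaves an instance on the same graph $Q$, and the solution is rebuilt in the reverse order of the steps.
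So it is enough to check a single step, from a graph $G$ to a graph $G^*$.
Apart from the trivial deletion of an isolated vertex, the step turns a matching of $G^*$ into a matching of $G$ with one more edge.
Its correctness therefore follows from the next lemma.

\begin{lemma}\label{lem:pendant}
In case (a) with $M_u\ne\emptyset$, and in case (b), we have $\mu(G^*)\ge\mu(G)-1$.
\end{lemma}

\begin{proof}
(a) Since $a$ has a neighbour, some maximum matching covers $a$: if $a$ is exposed, rematch one of its neighbours to it.
Let $y\in M_u$ be its mate.
By the choice of $w$, we have $\mu(H_u-w)\ge\mu(H_u-y)$.
Lemma~\ref{lem:exchange} then gives $\mu(G^*)=\mu(G-a-w)\ge\mu(G-a-y)=\mu(G)-1$.

(b) Let $F$ be a maximum matching of $G$.
If at most one edge of $F$ meets $\{a,a'\}$, then the other edges form a matching of $G^*$.
Otherwise $F$ contains $ay$ and $a'y'$ for some $y,y'\in M_u$.
Replacing these two edges by $yy'$ gives a matching of size $\mu(G)-1$ in $(G-a-a')+yy'$.
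In this graph, the module $M_u$ induces $H_u+yy'$, and
\[ \mu(H_u+yy')\le\min\{\mu(H_u)+1,\lfloor n_u/2\rfloor\}=\mu(G^*[M_u]). \]
We conclude by Lemma~\ref{lem:exchange}.
\end{proof}

\paragraph{Complexity analysis.}
Each step, including its part of the reconstruction, takes constant time and lowers the size.

\subsection{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $G$ be a graph with $n$ vertices and $m$ edges such that every prime quotient in its modular decomposition has a pruned subgraph of order at most $k$.
Then a maximum matching of $G$ can be computed in $\Oh(k^2\log k\cdot n+m\log n)$-time, and hence in $\Oh(k^4n+m\log n)$-time.
If pruning sequences of the prime quotients are given, the time is $\Oh(k^2\log k\cdot n+m)$.
\end{theorem}

\begin{proof}
We go through the modular decomposition from the leaves to the root.
For each node $M$, we compute a maximum matching $F_M$ of $G[M]$, and we store the graph $(M,F_M)$.
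Let $M$ be an internal node whose quotient $Q$ has order $p$, and let $m_M$ be the number of edges of $G$ between distinct children of $M$.
The quotient and the graphs stored at the children form an instance $I$.
By Lemma~\ref{lem:exchange}, applied to each child in turn, the spanning subgraph $G_I$ of $G[M]$ satisfies $\mu(G_I)=\mu(G[M])$.
So it suffices to solve $I$.

If $Q$ is edgeless, we concatenate the lists in $\Oh(p)$-time.
Otherwise $Q$ is connected, so $p\le|M|\le2m_M$ and $\|I\|=\Oh(m_M)$.
If $Q$ is complete, we prune it to a single vertex in any order.
If $Q$ is prime, Proposition~\ref{prop:sequence} gives a pruning sequence in $\Oh(m_M\log n)$-time; this is the only source of the factor $\log n$.
We apply Reduction rules~\ref{rule:twin}--\ref{rule:pendant} along the sequence.
Their costs telescope to $\Oh(\|I\|)=\Oh(m_M)$.
By Lemma~\ref{lem:order}, the last instance has at most $\min\{k,p\}$ modules.
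Lemma~\ref{lem:classes} solves it in $\Oh(|M|+p\,k^2\log k)$-time, and storing $(M,F_M)$ takes $\Oh(|M|)$-time.

Over all the internal nodes, the numbers $p$ sum to at most $2n$ and the numbers $m_M$ sum to $m$.
Both bounds follow.
\end{proof}

\section{Applications}\label{sec:applications}

A connected graph is distance-hereditary if and only if it can be reduced to one vertex by deleting pendant vertices and twins~\cite{BM86}, and such a sequence can be found in linear time~\cite{DHP01}.
So the last assertion of Theorem~\ref{thm:main} recovers the following result of~\cite{DP18}.

\begin{corollary}
{\sc Maximum Matching} can be solved in linear time on the graphs whose prime quotients are all distance-hereditary.
These include the distance-hereditary graphs and the graphs whose prime quotients are trees.
\end{corollary}

\section{Open problems}\label{sec:open}

Lemma~\ref{lem:sparsify} makes no assumption on the vertices outside $A\cup R$.
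It therefore also applies to a module with a bounded number of non-neighbours in the quotient.
However, Step~1 of Reduction rule~\ref{rule:anti} does not shrink two large non-neighbours that are adjacent to each other.
Can such modules be pruned within the same time bound?
The case of anti-twins, raised in~\cite{DP18}, is not covered by our argument either.

\end{document}
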